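\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\red}{\mathrm{red}}

\title[Upper bounds on the slope of cyclic covering fibrations]
{A short proof of the upper bounds on the slope of cyclic covering fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Enokizono's upper bounds for the slope of primitive cyclic
covering fibrations over an elliptic surface. Double coverings are handled by counting
components of fibers, and coverings of higher degree by a single lemma on the resolution
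of the branch curve. The same arguments give his bound for cyclic triple coverings of a
ruled surface and Xiao's bound for hyperelliptic fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\mathbb{C}$. Consider a relatively minimal fibration
$f\colon S\to B$ of genus $g\ge2$ from a smooth projective surface to a smooth curve.
Its relative invariants are
$$
K_f^2=(K_S-f^*K_B)^2,\quad \chi_f=\chi(\mathcal O_S)-(1-g)\chi(\mathcal O_B),\quad
e_f=e(S)-(2-2g)e(B),
$$
where $e$ is the topological Euler number. They satisfy $12\chi_f=K_f^2+e_f$. When $f$
is not locally trivial, $\chi_f$ is positive and the \emph{slope}
$\lambda_f=K_f^2/\chi_f$ is defined. It lies between $4-4/g$ (Xiao \cite{X1}) and $12$,
and Kodaira's fibrations \cite{Ko} reach $12$. For hyperelliptic fibrations, smaller
upper bounds are due to Matsusaka \cite{Ma} and Xiao \cite{X3}. Liu and Tan \cite{LT}
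proved that Xiao's bound is attained.

Enokizono \cite{E1} introduced primitive cyclic covering fibrations of type $(g,h,n)$,
which come from $n$-cyclic coverings of fibrations of genus $h$ (Definition~\ref{def}),
and bounded their slope from above for $h=0$, $n\ge4$. In \cite{E2} he proved the
following two theorems, the first of which is our main concern. In both, $f$ is assumed
not to be locally trivial.

\begin{thm}[Enokizono]\label{main1}
A primitive cyclic covering fibration $f$ of type $(g,1,n)$ satisfies
$\lambda_f\le12-\mu$, where
$$
\mu=\begin{cases}
6n^2/\bigl((n+1)(g-1)\bigr)&\text{if $n\ge4$, or $n=3$ and $g=4$,}\\
24/(4g-17)&\text{if $n=3$ and $g>4$,}\\
2/(g-2)&\text{if $n=2$ and $g\ge3$.}
\end{cases}
$$
\end{thm}

\begin{thm}[Enokizono; Xiao for $n=2$]\label{main0}
Suppose that $f$ is a primitive cyclic covering fibration of type $(g,0,n)$.

\noindent
$(1)$ For $(g,n)=(4,3)$ we have $\lambda_f\le129/17$, with equality exactly when all
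singular fibers are triple fibers.

\noindent
$(2)$ Let $n=3$, and exclude triple fibers if $g=4$. With $\delta=0$ for even $g$ and
$\delta=1$ for odd $g$,
$$
\lambda_f\le12-\frac{72(g+1)}{4g^2+g+13-36\delta}.
$$

\noindent
$(3)$ For $n=2$ we have $\lambda_f\le12-(2g+1)/\lfloor g^2/4\rfloor$.
\end{thm}

Our aim is to prove these theorems by a simpler argument. As in \cite{E2}, we verify
$e_f\ge\mu\chi_f$ one fiber at a time. The difficulty is that each vertical rational
component of the branch curve contributes negatively to $e_f-\mu\chi_f$. In \cite{E2}
these components are grouped into families, sorted by self-intersection, and studied
through singularity diagrams and a system of indices. Theorem~\ref{main1} then takes ten
lemmas and seventeen cases, together with a classification of the fibers of type
$(4,1,3)$.

We use two observations instead. For $n=2$, the estimate of the Euler number of a fiber
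by the number of its components is already strong enough (Lemma~\ref{count}). For
$n\ge3$, we credit each blown-up point to the \emph{most recently created} vertical
branch curve through it. Then each exceptional branch curve receives enough to cancel
its negative contribution, whatever the rest of the resolution looks like
(Lemma~\ref{key}). Only the components of the minimal fiber remain to be considered.

The normalization and the local formulas in \S1 are those of \cite{E1,E2}, which extend
Xiao's treatment of hyperelliptic fibrations \cite{X2}. Lemma~\ref{mult} contains
variants of \cite[Lemmas 3.3, 3.4 and 3.7]{E2}. In particular, it is Enokizono's
observation that crossings of vertical branch curves force the horizontal part to
ramify. We prove all of this here, and quote only standard facts on fibered surfaces
from \cite{BHPV}. Redistributing weights is the familiar discharging device of
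combinatorics. We have not compared our argument for Theorem~\ref{main0}~(3) with the one
in \cite{X3}, and claim no priority for it.

In \S1 we set up the local invariants, and in \S2 we prove the two lemmas.
Theorem~\ref{main1} is deduced in \S3 and Theorem~\ref{main0} in \S4.

\section{Preliminaries}

\begin{defn}[\cite{E1}]\label{def}
Let $\wt W\to B$ be a fibration of genus $h$ on a smooth projective surface, and let
$\theta\colon\wt S\to\wt W$ be the $n$-cyclic covering defined by a line bundle
$\mathfrak d$ and a smooth curve $R\in|n\mathfrak d|$. If $\wt S\to B$ is a fibration of
genus $g\ge2$, its relatively minimal model $f\colon S\to B$ is a \emph{primitive cyclic
covering fibration of type $(g,h,n)$}.
\end{defn}

From now on $h\le1$. The degree $r$ of $R$ over $B$ is a multiple of $n$, and
$2g-2=n(2h-2)+(n-1)r$. Keeping the extension of function fields fixed, we choose
$\theta$ so that $\wt S$ has the smallest possible Picard number.

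\begin{lem}\label{normal}
The morphism $\wt S\to S$ blows up distinct points. Its exceptional curves are the
reduced inverse images of the vertical $(-n)$-curves in $R$.
\end{lem}

\begin{proof}
Let $\sigma$ generate the covering group. For some primitive $n$-th root of unity
$\zeta$, the following holds on $\wt S$: a point with non-trivial stabilizer is fixed by
$\sigma$, and the eigenvalues of $d\sigma$ there lie in $\{1,\zeta\}$. Vertical
$(-1)$-curves are pairwise disjoint, so we can contract the orbit of such a curve $E$.
This preserves the property. Indeed, a non-trivial power of $\sigma$ fixing the image $y$
of $E$ fixes a point of $E$, so $\sigma(y)=y$; and each eigenvalue at $y$ occurs at the
point of $E$ given by its eigenvector. Hence the property holds on $S$, where the
isolated fixed points therefore have eigenvalues $(\zeta,\zeta)$. Blowing them up and
dividing by $\sigma$ gives a covering as in Definition~\ref{def}. It is dominated by
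$\theta$, because $\wt S$ has no isolated fixed points, so it equals $\theta$. Finally,
$\theta$ matches the fixed $(-1)$-curves with the $(-n)$-curves in $R$.
\end{proof}

Choose a relatively minimal model $W$ of $\wt W$ and fix $p\in B$. Let $F_p$, $\wt F_p$,
$\Gamma$, $\Gamma_0$ be the fibers of $S$, $\wt S$, $\wt W$, $W$ over $p$. Put
$e_0=e(\Gamma_0)-(2-2h)$ and $\nu=1-1/m$, where $m$ is the multiplicity of $\Gamma_0$.
For $h=0$ we have $\Gamma_0\cong\mathbb P^1$ and $e_0=\nu=0$. For $h=1$ we use Kodaira's
list \cite[V.7]{BHPV}. The curve $(\Gamma_0)_\red$ is smooth elliptic, or has $e_0$
rational components and $e_0$ nodes forming a cycle (type ${}_m\mathrm I_b$, $b=e_0$), or
is simply connected with $e_0-1$ rational components. In the last case $m=1$. The
components of a reducible fiber are $(-2)$-curves. All singularities of
$(\Gamma_0)_\red$ are nodes, except in the reduced fibers II, III, IV, which have a cusp,
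a tacnode and an ordinary triple point respectively.

Over a neighborhood of $p$, factor $\wt W\to W$ as $W_N\to\dots\to W_0$. The $i$-th
blow-up has \emph{center} $x_i\in W_{i-1}$ and exceptional curve $E_i$, whose total
transform on $\wt W$ is $\bE_i$. A center is said to lie on a curve if it lies on its
strict transform. Write $R=H+V$ with $H$ horizontal and $V\subset\Gamma$, and let
$R_i=H_i+V_i$ be the image on $W_i$. Let $h_i$ and $v_i$ be the multiplicities of
$H_{i-1}$ and $V_{i-1}$ at $x_i$, and put $m_i=h_i+v_i$. We call $x_i$ \emph{marked} and
put $s_i=1$ if $E_i\subset R_i$; otherwise $s_i=0$. Finally, put
$$
d_i=R\bE_i=m_i-s_i,\qquad \beta=r-\#(H\cap\Gamma).
$$
Since $R$ is smooth, each singular point of $R_i$ over $p$ becomes a center, and each
component $D$ of $V$ satisfies $D^2=RD\in n\mathbb Z$.

\begin{lem}\label{mult}
$(1)$ We have $v_i\le3$, with equality for at most one $i$. If equality occurs, then
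$V_0=\Gamma_0$ is of type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$, and in the
first two cases the singular point of $\Gamma_0$ is marked.

\noindent
$(2)$ We have $n\le d_i\le r$. If $n\ge3$ and $x_i$ is marked, then $d_i\le r-n$.

\noindent
$(3)$ $\beta\ge r\nu+\sum_{v_i\ge2}(v_i-1)h_i$.
\end{lem}

\begin{proof}
(1) Under a blow-up, a cusp of the reduced fiber becomes a tacnode, a tacnode becomes an
ordinary triple point, and all other points give nodes. For $v_i=3$, all three branches
at the triple point must belong to the branch curve.

(2) If $m_i\le1$, the image of $R$ is still smooth after contracting $\bE_i$, against the
choice of $\theta$. So $d_i$ is a positive multiple of $n$. From $h_i\le r$, $v_i\le3$
and $h_iv_i\le H_{i-1}V_{i-1}\le r$ we get $m_i\le r+1$, hence $d_i\le r$. Suppose that
$n\ge3$ and $m_i=r+1$. Then $h_iv_i=r$ and $v_i$ is $1$ or $3$. Thus $V_{i-1}$ has smooth
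branches with distinct tangents at $x_i$, none of them tangent to $H_{i-1}$. So $R_i$ has
a node on $E_i$. This is impossible, since every center has multiplicity at least $n$.

(3) We have $\beta\ge r-H\Gamma_\red$ and $H_0(\Gamma_0)_\red\le r(1-\nu)$. The $i$-th
blow-up lowers the intersection number of the horizontal part with the reduced fiber by
$(\ell_i-1)h_i$, where $\ell_i\ge\max\{1,v_i\}$ is the multiplicity of the reduced fiber
at $x_i$.
\end{proof}

Let $j$ and $k$ be the numbers of components of geometric genus $0$ of $V$ and $V_0$, and
let $\varepsilon$ be the number of $(-n)$-curves in $V$. Thus
$\varepsilon\le j=k+\sum s_i$. Put $\alpha=\beta-2j$ and $e_f(F_p)=e(F_p)-(2-2g)$. Then
$e_f=\sum_pe_f(F_p)$, and $e_f(F_p)>0$ for singular $F_p$ \cite[III.11]{BHPV}. Since
$e(R\cap\Gamma)=r-\alpha$, Lemma~\ref{normal} gives
\begin{equation}\label{euler}
e_f(F_p)=n(e_0+N)+(n-1)\alpha-\varepsilon.
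\end{equation}

\begin{lem}\label{local}
We have $\chi_f=\sum_p\chi_f(F_p)$, where
\begin{align}
12\chi_f(F_p)&=ne_0+\frac{(n-1)(2n-1)}n\alpha
 +\frac{n^2-1}n\Bigl(\frac{re_0}{12}+r\nu+\sum d_i\Bigr)&&(h=1),\label{chi1}\\
12\chi_f(F_p)&=\frac{n-1}{n(r-1)}\Bigl(\bigl((2n-1)r-3n\bigr)\alpha
 +(n+1)\sum d_i(r-d_i)\Bigr)&&(h=0).\label{chi0}
\end{align}
\end{lem}

\begin{proof}
Put $K=K_{\wt W/B}$. By adjunction and the Hurwitz formula, $(K+R)R=\sum_p\alpha$. We
have $K_{W/B}^2=0$, $K^2=-\sum_pN$ and $K_{\wt S/B}=\theta^*(K+(n-1)\mathfrak d)$. So
\eqref{euler} and Noether's formula give
$$
12\chi_f=n\sum_pe_0+\frac{(n-1)(2n-1)}n\sum_p\alpha+\frac{n^2-1}nKR.
$$
If $h=1$, the canonical bundle formula \cite[V.12]{BHPV} says that $K_{W/B}$ is
numerically $\sum_p(e_0/12+\nu)$ times a fiber. Hence
$KR=\sum_p(re_0/12+r\nu+\sum d_i)$. If $h=0$, then $R_0+\frac r2K_{W/B}$ is numerically a
multiple of a fiber, so $R_0^2+rK_{W/B}R_0=0$. Hence
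$\sum_p\alpha+(r-1)KR=R^2+rKR=\sum_p\sum d_i(r-d_i)$.
\end{proof}

\begin{rem}
The slope equality of \cite{E2} for $h=1$ is immediate from these formulas, as it is
there: $K_f^2-\frac{12(n-1)}{2n-1}\chi_f$ is the sum over $p$ of
$$
\frac{n-1}{2n-1}\Bigl(\frac{(n+1)r}{12}-n\Bigr)e_0+\frac{n^2-1}{2n-1}r\nu
+\sum\Bigl(\frac{n^2-1}{2n-1}d_i-n\Bigr)+\varepsilon,
$$
and each term is non-negative when $(n+1)r\ge12n$, that is, $g\ge(2n-1)(3n-1)/(n+1)$.
\end{rem}

\section{Two estimates for a fiber germ}

The first estimate, which we use for $n=2$, is an equivariant form of the classical lower
bound for the Euler number of a fiber.

\begin{lem}\label{count}
We have $e_f(F_p)\ge e_0+N-\varepsilon$. The right side can be increased by $1$ if $h=1$
and $\nu>0$, and by $2$ if $h=0$ and $F_p$ is a multiple fiber.
\end{lem}

\begin{proof}
The fiber $\wt F_p$ has at least as many components as $\Gamma$. Writing the Euler
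numbers in terms of Betti numbers, we get
$$
e_f(F_p)+\varepsilon-(e_0+N)\ge\bigl(2g-b_1(\wt F_p)\bigr)-\bigl(2h-b_1(\Gamma)\bigr).
$$
Let $Z\subset\wt S$ be the inverse image of a small disc about $p$, and $F\subset Z$ a
general fiber. The restriction
$H^1(\wt F_p,\mathbb Q)=H^1(Z,\mathbb Q)\to H^1(F,\mathbb Q)$ is injective, because
$H_1(Z,\mathbb Q)$ is a quotient of $H_1(Z\setminus\wt F_p,\mathbb Q)$, which is spanned
by cycles on $F$ and a small loop around $\wt F_p$. Its cokernel has dimension
$2g-b_1(\wt F_p)$, and the $\sigma$-invariant part of the cokernel has dimension
$2h-b_1(\Gamma)$. This proves the first claim.

In the other two cases $F_p$ is multiple, so $D=(F_p)_\red$ has $K_SD\le g-1$ and
$D^2\le0$. Thus $b_1(\wt F_p)\le2p_a(D)\le2g-2$, while $2h-b_1(\Gamma)\le h$.
\end{proof}

For $n\ge3$ we shall need a lower bound for expressions of the form
\begin{equation}\label{Phi}
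\Phi=A\alpha-\varepsilon-Lr\nu+\sum(M-Ld_i).
\end{equation}

\begin{defn}
Let $n\ge3$. Given real numbers $A,L,M,P$, put
$$
G=2A+1,\quad U=G-P,\quad Q=M-nL+(n-2)A,\quad Y=(n-1)M-rL.
$$
We call $(A,L,M,P)$ \emph{admissible} if
\begin{gather}
0\le L\le A,\qquad rL\le M,\qquad 0\le P\le\min\{M-(r-n)L,\ G/2\},\label{adm1}\\
Y\ge U,\qquad Y+(n-2)A\ge2U,\qquad Q+\min\{P,A\}\ge G.\label{adm2}
\end{gather}
In this case the \emph{weight} of the center $x_i$ is
$$
w_i=M-Ld_i+s_i(G-2P)+\begin{cases}A(m_i-2)&\text{if }v_i\ge2,\\0&\text{if }v_i\le1.\end{cases}
$$
\end{defn}

Each rational component of $V$ lowers $\Phi$ by at most $G$. The term $G-2P$ is a
transfer from an exceptional branch curve to the center that created it, and raises the
cost of that curve to $2U$. By \eqref{adm1} and Lemma~\ref{mult}~(2),
\begin{equation}\label{wts}
w_i\ge0,\qquad w_i\ge U\ \text{ if }s_i=1,\qquad
w_i\ge Q+s_i(A+G-2P)\ \text{ if }v_i\ge2.
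\end{equation}

We distribute the weights as follows. A center lying on an exceptional branch curve is
assigned to the one with the largest index among those on which it lies. Any other center
lying on $V_0$ is assigned to $V_0$. A marked center $x_i$ with $v_i=0$ is assigned to
$E_i$, and the remaining centers are not used. Let $\Sigma_0$ and $\Sigma_i$ (for
$s_i=1$) be the total weights assigned to $V_0$ and $E_i$.

Let $D$ be an exceptional branch curve or a component of $V_0$. A later exceptional curve
can meet $D$ only if its center lies on $D$. Therefore:

\smallskip\noindent
$(*)$ \emph{The centers on $D$ up to and including the first marked one, or all of them if
none is marked, are assigned to $D$ (to $V_0$ if $D\subset V_0$).}
\smallskip

Let $t$ be the number of centers with $v_i=3$ and $h_i=0$. By Lemma~\ref{mult}, $t\le1$,
and $t=0$ unless $n=3$ and $V_0=\Gamma_0$ is of type II, III or IV.

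\begin{lem}\label{key}
If $(A,L,M,P)$ is admissible, then
$$
\Phi\ge\Sigma_0-Gk-At+\sum_{s_i=1}(\Sigma_i-2U),
$$
and every term of the last sum is non-negative.
\end{lem}

\begin{proof}
Lemma~\ref{mult}~(3) gives $\beta\ge r\nu+\sum_{v_i\ge2}(m_i-2)-t$. Since $A\ge L$ and
$\varepsilon\le j=k+\sum s_i$, we obtain $\Phi\ge\sum w_i-Gk-At-2U\sum s_i$. This implies
the inequality.

Now let $x_i$ be marked. We single out one center $y$ assigned to $E_i$. If $v_i=0$, take
$y=x_i$. If $v_i\ge1$, take a point of $W_i$ at which $E_i$ meets the rest of $V_i$. In
both cases $y$ has weight at least $U$, by \eqref{wts} and $Q\ge G-P$.

Suppose that some center on $E_i$ is marked. The first such center is assigned to $E_i$
by $(*)$, and has weight at least $U$. If it differs from $y$, then $\Sigma_i\ge2U$. If it
equals $y$, its weight is at least $Q+A+G-2P\ge2U$.

Suppose that none of the $c$ centers $x_l$ on $E_i$ is marked. By $(*)$, they are all
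assigned to $E_i$. For the strict transform $D$ of $E_i$ we have
$-1-c=D^2=RD=d_i-\sum d_l$. This is a multiple of $n$, so $c\ge n-1$. As $d_i\le r-n$,
$$
\sum(M-Ld_l)=c(M-L)-L(d_i+1)\ge Y.
$$
If $v_i=0$, adding the weight of $y$ gives $\Sigma_i\ge Y+U$. If $v_i\ge1$, then $y$ is
one of the $x_l$, with $v_l\ge2$, and $\Sigma_i\ge Y+(n-2)A$. Both bounds are at least
$2U$ by \eqref{adm2}.
\end{proof}

\section{Upper bound of the slope: coverings of an elliptic surface}

Since $K_f^2=12\chi_f-e_f$, Theorem~\ref{main1} follows by summing the next inequality
over $p$.

\begin{thm}\label{fiber1}
With the hypotheses and the constant $\mu$ of Theorem~$\ref{main1}$, every fiber satisfies
$T:=e_f(F_p)-\mu\chi_f(F_p)\ge0$.
\end{thm}

By \eqref{euler} and \eqref{chi1}, $T=Ce_0+\Phi$, where $\Phi$ is given by \eqref{Phi}
and
$$
M=n,\quad L=\frac{n^2-1}{12n}\mu,\quad A=n-1-\frac{2n-1}{n+1}L,\quad
C=n-\frac{n^2}{n^2-1}L-\frac{rL}{12}.
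$$
In the first case of Theorem~\ref{main1} we have $L=n/r$, and in the second
$L=16/(12r-39)$. We first record the arithmetic.

\begin{lem}\label{numbers}
Let $n\ge3$ and $r\ge2n$. For $n\ge4$ put $P=0$ and $Q'=Q$. For $n=3$ put $P=M-(r-3)L$
and $Q'=\min\{Q,Q+P-A\}$. Then $(A,L,M,P)$ is admissible, $C\ge P$, $Q'\ge0$, and
\begin{gather}
Q'+4C\ge3G,\label{b1}\\
Q+2C(1+1/r)\ge2G,\label{b2}\\
(n-2)(M-L)+\min\{C,\,2C-rL\}\ge G.\label{b3}
\end{gather}
\end{lem}

\begin{proof}
For $n\ge4$ we have $rL=n$ and $L\le1/2$. Hence $A\ge n-2\ge2$, $G\le2n-1-2L$ and
$C\ge\frac{11}{12}n-\frac{16}{15}L$. It follows that
\begin{gather*}
Y=n(n-2)\ge G+1,\qquad Q\ge G+2n-7\ge\max\{G,\,2G-6\},\\
C\ge\max\{3,\,n/2\},\qquad 4C\ge G+6,\qquad (n-2)(M-L)\ge G,
\end{gather*}
and these imply all the claims.

For $n=3$ write $r=3z+6$ with $z\ge0$. In units of $1/(36z+33)$, we have $L=16$ and
$$
\begin{array}{llll}
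M=108z+99,&rL=48z+96,&A=72z+46,&C=104z+73,\\
G=180z+125,&P=60z+51,&Q=180z+97,&Y=168z+102.
\end{array}
$$
In the same units $U=120z+74$ and $C/r\ge12$. Each claim now holds coefficient by
coefficient.
\end{proof}

The value of $\mu$ is the one that gives equality in $rL\le M$ for $n\ge4$, and in
$Y+A\ge2U$ for $n=3$.

\begin{proof}[Proof of Theorem~$\ref{fiber1}$]
(i) \emph{Let $n\ge3$ and $r\ge2n$.} By Lemmas~\ref{key} and \ref{numbers},
$$
T\ge Ce_0+\Sigma_0-Gk-At.
$$
This is non-negative if $k=0$. For $k>0$ there are three possibilities.

\smallskip
\emph{$V_0$ is a cycle.} Then $e_0=k$, $t=0$, and the $k$ nodes of $V_0$ give
$\Sigma_0\ge kQ$. So $T\ge k(C+Q-G)\ge k(P+Q-G)\ge0$.

\smallskip
\emph{$V_0$ is a whole fiber of type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$.}
We claim that $\Sigma_0-At\ge Q'$. The singular point of $V_0$ has weight at least $Q$,
and at least $Q+A$ if it is marked. By Lemma~\ref{mult}~(1), this leaves only type IV
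with $t=1$ and $n=3$. There $H_0$ misses the triple point, so it meets $V_0$ at a smooth
point $x_i$. If $d_i=r$, then $x_i$ is unmarked and $h_i=r-1$, and the one remaining
intersection of the horizontal and vertical parts is a center of multiplicity $2$, which
is impossible. So $d_i\le r-3$ and $w_i\ge P$, which proves the claim. Now
$T\ge Q'+(k+1)C-kG$ with $k\le3$. The right side is linear in $k$, and non-negative for
$k=0$ and, by \eqref{b1}, for $k=3$.

\smallskip
\emph{Otherwise,} $V_0$ is a nodal union of $k\le e_0-1$ $(-2)$-curves, and $t=0$. Share
each weight in $\Sigma_0$ equally among the components of $V_0$ on which the center lies.
Let $\Sigma(D)$ be the share of a component $D$, and put $y=H_0D$. Since $H_0V_0\le r$,
it suffices to show that
\begin{equation}\label{share}
\Sigma(D)+C(1+y/r)\ge G.
\end{equation}
If $D$ contains a node of $V_0$, then $\Sigma(D)\ge Q/2$, and $y\ge1$ because the node has
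multiplicity at least $3$ on $R_0$. So \eqref{b2} applies. Let $D$ be disjoint from the
rest of $V_0$. If a center on $D$ is marked, then $\Sigma(D)\ge G-P\ge G-C$ by $(*)$. If
none is marked, the $c$ centers on $D$ satisfy $d_i=h_i+1$ and $\sum h_i=y$, and $n$
divides $c+2$. Hence $\Sigma(D)\ge(n-2)(M-L)-Ly$ by $(*)$. As $0\le y\le r$,
\eqref{share} follows from \eqref{b3}.

\medskip\noindent
(ii) \emph{Let $n\ge3$ and $r=n$.} By Lemma~\ref{mult}~(2), no center is marked and all
$m_i$ equal $n$. Also $\nu=0$, because $n$ divides $r/m$. As $L=1$, we have $A,C>0$ and
$$
T\ge Ce_0+A(\beta-2j)-j.
$$
We may assume $j>0$. Consider $\sum v_i(n-v_i)=H_0V_0\le n$. The case $v_i=n=3$ does not
occur: the left side would be even, while $H_0V_0=H_0\Gamma_0=3$. So each center on $V_0$
contributes at least $n-1$, and there is at most one. Each component of $V_0$ is singular
or a $(-2)$-curve, so it must be blown up, and its self-intersection becomes $-4$ or $-3$
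respectively. We bound $\beta$ by Lemma~\ref{mult}~(3). In the first case $n=4$, $j=1$,
$e_0\ge1$ and $\beta\ge2$, so $T\ge C-1=8/5$. In the second case $n=3$, $j\le2$ and
$\beta\ge j-1$. Moreover $e_0\ge j+1$, since a cycle of smooth curves has at least two
nodes. With $A=3/4$ and $C=13/8$ we get $T\ge(7-j)/8>0$.

\medskip\noindent
(iii) \emph{Let $n=2$.} Here $r=2g-2\ge4$ and $\mu=4/(r-2)$. Eliminating $\alpha$ from
\eqref{euler} and \eqref{chi1} gives
\begin{equation}\label{double1}
8\chi_f(F_p)-e_f(F_p)=\varepsilon+\sum(d_i-2)+\frac{r-8}{12}e_0+r\nu,
\end{equation}
and we must bound this by $(2r-5)e_f(F_p)$.

Write $\varepsilon=\varepsilon'+\varepsilon''$, where $\varepsilon''$ counts the
$(-2)$-curves of $V$ that are contracted in $W$. Such a curve $D$ has the form
$\bE_i-\bE_l$, and $RD=-2$ gives $d_l=d_i+2$. (These pairs of centers are the
singularities of type $(2a+1\to2a+1)$ of \cite{X2}.) The curves are orthogonal, so the
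pairs $\{i,l\}$ are disjoint. A pair together with its curve contributes
$1+(d_i-2)+(d_l-2)\le2r-5$ to \eqref{double1}. Any other center contributes at most
$r-2\le2r-5$. Thus
$$
\varepsilon''+\sum(d_i-2)\le(2r-5)(N-\varepsilon'').
$$
The other $\varepsilon'$ curves have canonical degree $0$, so their images carry no
center and are disjoint $(-2)$-curves in $\Gamma_0$. There are at most $b/2$ such curves
in ${}_m\mathrm I_b$, one in types II--IV, $4+b/2$ in $\mathrm I_b^*$ (where $e_0=b+6$),
and five in the remaining types (where $e_0\ge8$). So $\varepsilon'\le2e_0/3$, and
$$
\varepsilon'+\frac{r-8}{12}e_0\le\frac{re_0}{12}\le(2r-5)(e_0-\varepsilon').
$$
Lastly $r\nu\le r-2\le2r-5$, since $r/m$ is even. Adding up and using Lemma~\ref{count},
we obtain the required bound.
\end{proof}

\section{Upper bound of the slope: coverings of a ruled surface}

Now let $h=0$, so that $e_0=\nu=t=0$ and $k\le1$.

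\begin{proof}[Proof of Theorem~$\ref{main0}$]
(i) \emph{Let $n=3$.} Then $r=g+2\ge6$. Put $\Delta=4r^2-15r+27-36\delta$ and
$\mu=72(r-1)/\Delta$, so that the bound in (2) is $12-\mu$. We have
$4d_i(r-d_i)\le r^2-9\delta$. Hence \eqref{euler} and \eqref{chi0} give
$e_f(F_p)-\mu\chi_f(F_p)\ge\Phi$ with
$$
L=0,\qquad A=2-\frac{4(5r-9)}\Delta,\qquad
M=3-\frac{4(r^2-9\delta)}\Delta=\frac{3A+2}4.
$$
Here $A=26/27$ for $r=6$, and $A\ge1$ for $r\ge9$. Take $P=M$. Then $Y=2M$ and $Q=M+A$,
and admissibility follows from $4M=3A+2$ and $M\ge1$. All weights are at least $M$. If
$k=0$, Lemma~\ref{key} gives $\Phi\ge0$.

Let $k=1$. Then $\Gamma_0$ meets $H_0$, so it carries a positive multiple of three
centers. If $x_1$ is marked, we order the blow-ups so that $x_2=E_1\cap\Gamma_0$. Call
$F_p$ \emph{special} if $k=1$ and both $x_1$ and $x_2$ are marked.

If $F_p$ is not special, we claim that $\Sigma_0\ge G$, so that $\Phi\ge0$. If no center
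on $\Gamma_0$ is marked, then $\Sigma_0\ge3M\ge G$ by $(*)$. Otherwise a marked center, of
weight at least $G-M$, is assigned to $V_0$, and any second center assigned to $V_0$
proves the claim. If $x_1$ is unmarked, take $x_1$. If $x_1$ is marked, then $x_2$ is not,
and we take the third center on $\Gamma_0$.

If $F_p$ is special, then $x_1$ is assigned to $V_0$, $x_2$ to $E_1$, and the points
$x_3=E_2\cap\Gamma_0$ and $x_4=E_2\cap E_1$ to $E_2$. By Lemma~\ref{key} and \eqref{wts},
$$
\Phi\ge(U-G)+(Q+A-G)+(2Q-2U)=A-1.
$$
This proves (2) for $g>4$.

Let $g=4$, so $r=6$ and $\mu=40/9$. For a special fiber, Lemma~\ref{mult}~(2) gives
$m_1=m_2=4$, so $h_2=2$ and then $h_3=h_4=1$. The fiber of $W_4$ is
$\Gamma_0+E_1+2E_2+3E_3+3E_4$ in terms of strict transforms. Thus $H_4$ meets $E_3$ and
$E_4$ once each and no other component, and $R_4$ is smooth. So $F_p$ is a triple fiber
with $N=\beta=4$ and $j=\varepsilon=3$, whence
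$$
e_f(F_p)=5,\qquad \chi_f(F_p)=17/15.
$$
Conversely, if $F_p$ is a triple fiber, each component of $\Gamma$ whose multiplicity is
prime to $3$ lies in $R$, and so $F_p$ is special. This completes (2).

For (1), consider $e_f(F_p)-\frac{75}{17}\chi_f(F_p)$. It vanishes for triple fibers. It
is positive for all other singular fibers, because these have $e_f(F_p)>0$ and
$e_f(F_p)\ge\frac{40}9\chi_f(F_p)$, and $\frac{40}9>\frac{75}{17}$. It vanishes for smooth
fibers: at a fixed point $df$ is a non-zero invariant covector, so $\varepsilon=0$, hence
$N=0$, and $\alpha=0$ by \eqref{euler}. As $12-\frac{75}{17}=\frac{129}{17}$, we obtain
(1).

\medskip\noindent
(ii) \emph{Let $n=2$.} Then $r=2g+2$. Put $a_i=d_i/2$, $q(a)=2(a-1)(g-a)$ and
$c=4\lfloor g^2/4\rfloor-g$. Eliminating $\alpha$ from \eqref{euler} and \eqref{chi0}
gives
\begin{equation}\label{double0}
4(2g+1)\chi_f(F_p)-g\,e_f(F_p)=g\varepsilon+\sum q(a_i),
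\end{equation}
and (3) follows if this is at most $c\,e_f(F_p)$. For every integer $a$,
$$
g\le c,\qquad q(a)\le(g-1)^2/2\le c,\qquad g+q(a)+q(a+1)=4a(g-a)-g\le c.
$$
A $(-2)$-curve in $V$ is either $\bE_i-\bE_l$ with $a_l=a_i+1$, or the strict transform
$\Gamma-\bE_i-\bE_l$ of $\Gamma_0$ with $a_l=g+2-a_i$. Since $q(a)=q(g+1-a)$, we have
$g+q(a_i)+q(a_l)\le c$ in both cases. If the pairs $\{i,l\}$ are disjoint, then
\eqref{double0} is at most $c(N-\varepsilon)$. By orthogonality, the only other
possibility is that exactly one pair occurs twice, for $D=\bE_i-\bE_l$ and
$D'=\Gamma-\bE_i-\bE_l$. Then \eqref{double0} is at most $c(N-\varepsilon+2)$, and $F_p$
is a multiple fiber because $\theta^*\Gamma=\theta^*(D+D'+2\bE_l)$ is divisible by $2$.
In either case Lemma~\ref{count} completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
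\emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{E1}
M.~Enokizono, \emph{Slopes of fibered surfaces with a finite cyclic automorphism},
Michigan Math. J. \textbf{66} (2017), 125--154; arXiv:1504.04106.

\bibitem{E2}
M.~Enokizono, \emph{Upper bounds on the slope of certain fibered surfaces},
J. Math. Soc. Japan \textbf{75} (2023), 417--467; arXiv:1604.06919.
Our references are to the arXiv version.

\bibitem{Ko}
K.~Kodaira, \emph{A certain type of irregular algebraic surfaces},
J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem{LT}
X.-L.~Liu and S.-L.~Tan, \emph{Families of hyperelliptic curves with maximal slopes},
Sci. China Math. \textbf{56} (2013), 1743--1750.

\bibitem{Ma}
S.~Matsusaka, \emph{Some numerical invariants of hyperelliptic fibrations},
J. Math. Kyoto Univ. \textbf{30} (1990), 33--57.

\bibitem{X1}
G.~Xiao, \emph{Fibered algebraic surfaces with low slope},
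Math. Ann. \textbf{276} (1987), 449--466.

\bibitem{X2}
G.~Xiao, \emph{$\pi_1$ of elliptic and hyperelliptic surfaces},
Internat. J. Math. \textbf{2} (1991), 599--615.

\bibitem{X3}
G.~Xiao, \emph{The fibrations of algebraic surfaces} (in Chinese),
Shanghai Scientific \& Technical Publishers, 1992.

\end{thebibliography}

\end{document}
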